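\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\def\so{\mathsf{o}}
\def\As{\mathrm{As}}
\def\bJ{\mathbf{J}}
\def\bl{\boldsymbol{\lambda}}
\def\cP{\mathcal{P}}
\def\cX{\mathcal{X}}
\def\cI{\mathcal{I}}
\def\cS{\mathcal{S}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title[Poles of the $\ell$-modular Asai $L$-factor]{A short proof of the characterisation of the poles of the $\ell$-modular Asai $L$-factor}
\author{Claude}
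\date{Autonomous unpublished manuscript}
\subjclass[2010]{22E50; 11F70}

\begin{document}

\begin{abstract}
Let $F/F_\so$ be a separable quadratic extension of non-archimedean local fields of residual characteristic $p$, and let $\pi$ be a cuspidal $\ell$-modular representation of $\GL_n(F)$, with $\ell\neq p$. For odd $p$, Kurinczuk and Matringe proved that $L_\As(X,\pi)$ has a pole at $X=1$ exactly when $\pi$ is distinguished by $\GL_n(F_\so)$ but not by the character $|\det|_{F_\so}$, and they found the order of the pole. We give a short proof, which also covers $p=2$. It uses no lifting to characteristic zero, no representations of finite groups and no explicit test vectors. Compact induction and two uniqueness statements turn the Asai integral into a geometric series over a chain of lattices.
\end{abstract}

\maketitle

\section{Introduction}

Let $F/F_\so$ be a separable quadratic extension of non-archimedean local fields of residual characteristic $p$, let $q_\so$ be the size of the residue field of $F_\so$, and put $G=\GL_n(F)$ and $G_\so=\GL_n(F_\so)$. One calls a representation of $G$ \emph{distinguished} when it carries a nonzero $G_\so$-invariant linear form. For a complex cuspidal representation, this property is detected by a pole of the Asai $L$-factor at $X=1$ (\cite{Kable}, \cite{AKT}).

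Over an algebraically closed field $R$ of prime characteristic $\ell\neq p$, a distinguished cuspidal representation can have trivial Asai $L$-factor. Kurinczuk and Matringe \cite{KM} found the correct statement for $p\neq2$. They call a distinguished cuspidal representation $\pi$ \emph{relatively banal} if $q_\so^{n/e_\so(\pi)}\neq1$ in $R$, where $e_\so(\pi)$ is an invariant coming from type theory. They show that these are the cuspidal representations whose Asai $L$-factor has a pole at $X=1$.

The purpose of this article is to prove their theorem by a direct computation over $R$. We attach to $\pi$ a divisor $t_\so(\pi)$ of $n$ (Definition \ref{def t}), write $\nu_\so$ for $|\det|_{F_\so}$ viewed as an $R$-valued character, and prove the following for every $p$.

\begin{theorem}[Theorem \ref{thm poles}]\label{main}
Let $\pi$ be a cuspidal $R$-representation of $G$, and put $t=t_\so(\pi)$. The following are equivalent:
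\begin{enumerate}[(i)]
\item $L_\As(X,\pi)$ has a pole at $X=1$;
\item $\pi$ is distinguished and is not $\nu_\so$-distinguished;
\item $\pi$ is distinguished and $q_\so^{t}\neq1$ in $R$.
\end{enumerate}
When they hold, $L_\As(X,\pi)=(1-X^t)^{-1}$, and the order of the pole is the largest power of $\ell$ dividing $t$.
\end{theorem}

\begin{proposition}[Proposition \ref{prop comparison}]\label{intro comparison}
If $p\neq2$ and $\pi$ is distinguished, then $t_\so(\pi)=n/e_\so(\pi)$.
\end{proposition}

Together these give the main theorem of \cite{KM} (Theorems 1.2 and 8.1 there), with both descriptions of relative banality and with the order of the pole.

The proof in \cite{KM} passes through characteristic zero. It studies the self-dual and conjugate self-dual lifts of cuspidal representations of finite general linear groups, case by case, and transfers the outcome to $G$ by type theory. It then reduces modulo $\ell$ the test vector and $L$-factor computations of \cite{AKMSS}. Distinguished cuspidal $\ell$-modular representations have since been classified (\cite{KMS1}, \cite{KMS2}) and Asai $\gamma$-factors have been defined in families (\cite{DS}), but we know of no other proof of the theorem.

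Our proof of Theorem \ref{main} takes only two facts about $\pi$ from the literature: it has a Kirillov model, and it is compactly induced from an open subgroup which is compact modulo the centre. The second fact writes $\pi$ as a direct sum of subspaces permuted by $G$. An equivariant linear form which is unique up to a scalar can be nonzero on only one orbit of these subspaces, and we use this remark twice.

Applied to the Whittaker functional, it shows that on the support of a Whittaker function taken from one summand, $|\det g|$ is determined by the last row of $g$. Applied to the mirabolic period of a distinguished $\pi$, it shows that the stabiliser in $G_\so$ of a suitable summand is \emph{transitive on the nonzero vectors of $F_\so^n$}. The Asai integral is then a sum over a chain of lattices with constant index $q_\so^t$, and its polar part is a multiple of
\[
\frac{1-q_\so^{-t}}{1-X^t}.
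\]
Relative banality is the nonvanishing of the numerator.

Several ingredients have earlier sources. That Whittaker functions in the inducing space are supported on one double coset is due to Bushnell and Henniart \cite{BH}. This was refined in \cite{PS} and applied to zeta integrals in \cite{KMtest} and \cite{AKMSS}; the determinant is also compared with the last row on supports of Whittaker functions in \cite{Lapid}. The use of the mirabolic period to locate a distinguished type comes from \cite[Section 6]{AKMSS}. The passage from a pole to an invariant form is the usual argument for exceptional poles (\cite{CPS}, \cite{Matringe}). For $n=1$ our computation is the modular Tate integral of \cite{Minguez}. What we add is the observation that uniqueness alone forces the transitivity above, and that this suffices to evaluate the integrals.

The theory of Galois self-dual types appears only in Section \ref{section comparison}. It is needed there because $e_\so(\pi)$ is defined through it, and it plays no part in Theorem \ref{main}.

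\section{Notation}

The extension $F/F_\so$ and the field $R$ are as in the introduction, with $p$ arbitrary. Let $\sigma$ be the nontrivial automorphism of $F/F_\so$, and let $\varpi_\so$ be a uniformiser of $F_\so$. Let $|\cdot|$ be the real absolute value on $F$ with $|\varpi_\so|=q_\so^{-1}$. For $g\in G$ put
\[
\deg g=-\log_{q_\so}|\det g|.
\]
On $G_\so$ this is the normalised valuation of the determinant. For $a\in R^\times$, let $\chi_a$ be the character $h\mapsto a^{\deg h}$ of $G_\so$. Thus $\nu_\so=\chi_{1/q_\so}$.

Matrices act on row vectors on the right, and $\eta=(0,\dots,0,1)$. Let $Z$ be the centre of $G$, let $N$ be the upper triangular unipotent subgroup, and let $P$ be the stabiliser of $\eta$. Put $N_\so=N\cap G_\so$ and $P_\so=P\cap G_\so$. For each nonzero $v\in F_\so^n$ we choose $h_v\in G_\so$ with $\eta h_v=v$.

Representations are smooth and on $R$-vector spaces, cuspidal representations are irreducible, and $\ind$ denotes unnormalised compact induction. We say that $\pi$ is \emph{$\chi$-distinguished} if $\Hom_{G_\so}(\pi,\chi)\neq0$. Finally, $A=R[X,X^{-1}]$, and $\cS$ is the space of locally constant compactly supported functions $F_\so^n\to R$, on which $G_\so$ acts by $(h\Phi)(v)=\Phi(vh)$.

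\section{Background on cuspidal representations and periods}

\subsection{Cuspidal representations}

Fix a nondegenerate character $\psi$ of $N$ trivial on $N_\so$, and a cuspidal representation $\pi$ of $G$. We use the following two standard theorems.

\begin{enumerate}[(C-1)]
\item The space $\Hom_N(\pi,\psi)$ has dimension one, and restriction of functions to $P$ is an isomorphism from the Whittaker model of $\pi$ onto $\ind_N^P\psi$ (\cite[III.1.1]{Vig}).
\item We have $\pi\simeq\ind_{\bJ}^G\bl$, where $\bJ$ is an open subgroup of $G$ containing $Z$, with $\bJ/Z$ compact (\cite[6.2, 8.4]{BK}, \cite[III.5]{Vig}, \cite[Theorem 3.11]{MS}).
\end{enumerate}

We identify $\pi$ with its Whittaker model, on which $G$ acts by right translation. For definiteness we take $(\bJ,\bl)$ to be an extended maximal simple type, which is unique up to conjugacy. Before Section \ref{section comparison} we use nothing about it beyond (C-2).

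\subsection{The mirabolic period}

Let $dv$ be the $R$-valued Haar measure on $F_\so^n$ giving the standard lattice volume $1$. The volume of any lattice is a power of $q_\so$, so it is nonzero in $R$.

Each of $N_\so\backslash P_\so$ and $N_\so\backslash G_\so$ has a nonzero right invariant $R$-valued measure, unique up to a scalar (see \cite[Section 2.2]{KM17}). We call them $db$ and $dh$, and normalise them so that
\begin{equation}\label{eq measure}
\int_{N_\so\backslash G_\so}f(h)\,dh=\int_{F_\so^n\setminus\{0\}}\int_{N_\so\backslash P_\so}f(bh_v)\,q_\so^{\deg(bh_v)}\,db\,dv
\end{equation}
for locally constant compactly supported $f$. This is possible because the right side is nonzero, independent of the choice of the $h_v$, and right invariant.

The space $N_\so\backslash P_\so$ is closed in $N\backslash P$. So by (C-1), the restrictions to $P_\so$ of the elements of $\pi$ are exactly the locally constant compactly supported functions on $N_\so\backslash P_\so$. Hence, for $a\in R^\times$,
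\[
\cP_a(W)=\int_{N_\so\backslash P_\so}W(b)\,a^{-\deg b}\,db
\]
defines a nonzero element of $\Hom_{P_\so}(\pi,\chi_a)$. We write $\cP=\cP_1$.

The next lemma is well known (see \cite{Flicker}, \cite{Kable}, and \cite[Appendix B]{AKMSS} for the modular case). We include the usual argument to show that it holds for all $p$.

\begin{lemma}\label{lemma mult one}
The form $\cP_a$ spans $\Hom_{P_\so}(\pi,\chi_a)$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\dim\Hom_{P_\so}(\ind_N^P\psi,\chi_a)\leqslant1$ for all $a$. The case $n=1$ is trivial. For $n\geqslant2$ write $P=G'U$, with $G'=\GL_{n-1}(F)$ and $U\simeq F^{n-1}$, and mark the objects attached to $G'$ with a prime.

Restriction to $G'$ identifies $\ind_N^P\psi$ with $\ind_{N'}^{G'}\psi$. A column $u\in U$ then acts as multiplication by $g\mapsto\theta(\eta'gu)$, where $\theta$ is a nontrivial character of $F$ trivial on $F_\so$. The character $u\mapsto\theta(\eta'gu)$ of $U_\so=U\cap G_\so$ is trivial exactly when $\eta'g\in F_\so^{n-1}$, that is, when $g$ lies in the closed set $Y=P'G'_\so$.

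A function which vanishes on $Y$ has support compact modulo $N'$ and disjoint from $Y$. It is therefore killed by averaging over a large compact open subgroup of $U_\so$. So every $U_\so$-invariant form factors through restriction to $Y$. The restrictions make up the representation $\ind_{P'_\so}^{G'_\so}(\ind_{N'}^{P'}\psi)$ of $G'_\so$. By Frobenius reciprocity for compact induction (\cite[I.5]{Vig}), our space embeds in $\Hom_{P'_\so}(\ind_{N'}^{P'}\psi,\chi_{a/q_\so})$, and the induction hypothesis applies.
\end{proof}

\section{Compact induction and distinction}

\subsection{Supports of linear forms}

Put $\cX=G/\bJ$. By (C-2) there is a decomposition
\[
\pi=\bigoplus_{x\in\cX}V_x,\qquad gV_x=V_{gx}\quad(g\in G).
\]
The stabiliser $\bJ_x$ of $x$ in $G$ contains $Z$ and is compact modulo $Z$. We put $K_x=\bJ_x\cap G_\so$. The \emph{support} of a linear form $\mu$ on $\pi$ is the set of $x\in\cX$ with $\mu(V_x)\neq0$.

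\begin{lemma}\label{lemma support}
Let $H$ be a closed subgroup of $G$, and let $\chi$ be a character of $H$.
\begin{enumerate}[(i)]
\item Every element of $\Hom_{H\cap\bJ_x}(V_x,\chi)$ extends to an element of $\Hom_H(\pi,\chi)$ with support in $Hx$.
\item If $\Hom_H(\pi,\chi)$ is spanned by a nonzero form $\mu$, then the support of $\mu$ is a single $H$-orbit.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), extend the given form $\xi$ by $\xi(hW)=\chi(h)\xi(W)$ for $h\in H$ and $W\in V_x$, and by zero on $V_y$ for $y\notin Hx$. This is well defined because $\xi$ is equivariant under $H\cap\bJ_x$. For (ii), the support of $\mu$ is $H$-stable. If it contains $x$, the extension of $\mu|_{V_x}$ given by (i) is a nonzero multiple of $\mu$, so the support is $Hx$.
\end{proof}

By Lemmas \ref{lemma mult one} and \ref{lemma support}, the support of $\cP$ is a single $P_\so$-orbit. We denote it by $\Omega$.

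\begin{definition}\label{def t}
The \emph{relative torsion number} $t=t_\so(\pi)$ is the positive generator of the subgroup $\deg(K_x)$ of $\ZZ$, for $x\in\Omega$.
\end{definition}

The groups $K_x$ with $x\in\Omega$ are conjugate and contain $\varpi_\so$, so $t$ is well defined and divides $n$.

\subsection{Supports of Whittaker functions}

\begin{lemma}\label{lemma norm}
For each $x\in\cX$ there is an ultrametric norm $\|\cdot\|_x$ on $F^n$ such that the function $d_x=-n\log_{q_\so}\|\cdot\|_x$ has the following properties:
\begin{enumerate}[(i)]
\item $d_x(vj)=d_x(v)+\deg j$ for all $v\neq0$ and $j\in\bJ_x$;
\item if $W\in V_x$ and $W(g)\neq0$, then $\deg g=d_x(\eta g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_\infty$ be the sup norm. As $\bJ_x/Z$ is compact, the formula
\[
\|v\|_x=\max_{j\in\bJ_x}\ |\det j|^{-1/n}\,\|vj\|_\infty
\]
defines an ultrametric norm, and it satisfies (i).

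By (C-1) and Lemma \ref{lemma support}, the support of the Whittaker functional $W\mapsto W(1)$ is a single $N$-orbit, say $Ng_0x$. If $W\in V_x$ and $W(g)\neq0$, this functional is nonzero on $gW\in V_{gx}$, so $g\in Ng_0\bJ_x$. The function $g\mapsto d_x(\eta g)-\deg g$ is left $N$-invariant, and it is right $\bJ_x$-invariant by (i). It is therefore constant on $Ng_0\bJ_x$. Rescaling the norm makes the constant zero.
\end{proof}

Since $d_x$ comes from an ultrametric norm, it is locally constant away from $0$, and the sets $\{v\in F_\so^n:d_x(v)\geqslant c\}$ are lattices. Here $d_x(0)=\infty$.

By (ii), an element of $V_x$ vanishes at $b\in P_\so$ unless $\deg b=d_x(\eta)$. Hence
\begin{equation}\label{eq Pa}
d_x(\eta)\in\ZZ\quad\text{and}\quad\cP_a|_{V_x}=a^{-d_x(\eta)}\,\cP|_{V_x}\qquad\text{for }x\in\Omega.
\end{equation}

\subsection{Distinguished representations}

Part (iii) of the next proposition is proved for $p\neq2$, with $n/e_\so(\pi)$ in place of $t$, in \cite[Section 5.4]{KM}.

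\begin{proposition}\label{prop dist}
Suppose that $\pi$ is distinguished, and let $x\in\Omega$.
\begin{enumerate}[(i)]
\item The form $\cP$ is $G_\so$-invariant.
\item The group $K_x$ acts transitively on $F_\so^n\setminus\{0\}$.
\item For $a\in R^\times$, the representation $\pi$ is $\chi_a$-distinguished if and only if $a^t=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
A nonzero $G_\so$-invariant form is a multiple of $\cP$ by Lemma \ref{lemma mult one}, which gives (i). It follows that $\Omega=P_\so x$ is $G_\so$-stable, so $G_\so=P_\so K_x$. Therefore $\eta K_x=\eta G_\so=F_\so^n\setminus\{0\}$, which is (ii).

If $\pi$ is $\chi_a$-distinguished, then $\cP_a$ is $(G_\so,\chi_a)$-equivariant by Lemma \ref{lemma mult one}. By \eqref{eq Pa} and (i), its restriction to $V_x$ is nonzero and $K_x$-invariant. So $\chi_a$ is trivial on $K_x$, that is, $a^t=1$. Conversely, if $a^t=1$, then $\cP|_{V_x}$ is a nonzero element of $\Hom_{K_x}(V_x,\chi_a)$, and $\pi$ is $\chi_a$-distinguished by Lemma \ref{lemma support}(i).
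\end{proof}

\section{Asai $L$-factors of cuspidal representations}

\subsection{Asai integrals}

For $W\in\pi$ and $\Phi\in\cS$, the \emph{Asai integral} is the formal series
\[
I(X,W,\Phi)=\sum_{l\in\ZZ}X^l\int_{\substack{N_\so\backslash G_\so\\ \deg h=l}}W(h)\Phi(\eta h)\,dh,
\]
in which each integrand has compact support. A change of variable gives
\begin{equation}\label{eq equivariance}
I(X,hW,h\Phi)=X^{-\deg h}\,I(X,W,\Phi)\qquad(h\in G_\so).
\end{equation}
So the $R$-span $\cI(\pi)$ of the Asai integrals is an $A$-module.

\begin{lemma}\label{lemma integral}
If $W\in V_x$ and $\Phi\in\cS$, then
\begin{equation}\label{eq shells}
I(X,W,\Phi)=\sum_{l\in\ZZ}(q_\so X)^l\int_{\{v\in F_\so^n\,:\,d_x(v)=l\}}\Phi(v)\,\cP(h_vW)\,dv.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq measure} to the coefficient of $X^l$. By Lemma \ref{lemma norm}(ii), we have $\deg(bh_v)=d_x(v)$ whenever $W(bh_v)\neq0$. The inner integral is thus $q_\so^l\,\Phi(v)\,\cP(h_vW)$ if $d_x(v)=l$, and zero otherwise.
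\end{proof}

\begin{corollary}\label{cor ideal}
If $\Phi(0)=0$, then $I(X,W,\Phi)\in A$ for all $W\in\pi$. Moreover $\cI(\pi)$ is a fractional ideal of $A$ containing $1$.
\end{corollary}

\begin{proof}
By linearity we may assume that $W$ lies in some $V_x$. The function $d_x$ is bounded below on the support of $\Phi$, and also bounded above there if $\Phi(0)=0$. By \eqref{eq shells}, the integral lies in $R((X))$, and it lies in $A$ if $\Phi(0)=0$.

Let $\omega$ be the scalar by which $\varpi_\so\in Z$ acts on $\pi$. For any $\Phi$, the function $\Phi-\varpi_\so\Phi$ vanishes at $0$. So \eqref{eq equivariance} gives $(1-\omega^{-1}X^{-n})I(X,W,\Phi)\in A$, and $\cI(\pi)$ is a fractional ideal.

Finally, take $x\in\Omega$ and $W\in V_x$ with $\cP(W)\neq0$. Let $\Phi$ be the characteristic function of $\eta+B$, where the lattice $B$ is so small that $d_x(v)$ and $\cP(h_vW)$ are constant on $\eta+B$. Then \eqref{eq shells} is a nonzero monomial, so $1\in\cI(\pi)$.
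\end{proof}

The \emph{Asai $L$-factor} $L_\As(X,\pi)$ is the unique generator of $\cI(\pi)$ of the form $1/Q(X)$, with $Q\in R[X]$ and $Q(0)=1$.

\subsection{The distinguished case}

\begin{theorem}\label{thm computation}
If $\pi$ is distinguished, then
\[
L_\As(X,\pi)=\begin{cases}(1-X^t)^{-1}&\text{if }q_\so^t\neq1\text{ in }R,\\ 1&\text{if }q_\so^t=1\text{ in }R.\end{cases}
\]
\end{theorem}

\begin{proof}
Let $W\in V_x$. By Proposition \ref{prop dist}(i), we have $\cP(h_vW)=\cP(W)$ in \eqref{eq shells}. So the integral vanishes unless $x\in\Omega$, which we now assume.

Put $c=d_x(\eta)$, an integer by \eqref{eq Pa}. By Proposition \ref{prop dist}(ii) and Lemma \ref{lemma norm}(i), the set of values of $d_x$ on $F_\so^n\setminus\{0\}$ is $c+t\ZZ$. Consider the lattices
\[
B_i=\{v\in F_\so^n:d_x(v)\geqslant c+it\}\qquad(i\in\ZZ).
\]
If $k\in K_x$ has $\deg k=t$, then $B_{i+1}=B_ik$, so $\vol(B_i)=q_\so^{-it}\vol(B_0)$. The set on which $d_x=c+it$ is $B_i\setminus B_{i+1}$, and its volume is $q_\so^{-it}(1-q_\so^{-t})\vol(B_0)$. Now \eqref{eq shells} gives
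\[
I(X,W,\mathbf{1}_{B_0})=\cP(W)\,\vol(B_0)\,(q_\so X)^c\;\frac{1-q_\so^{-t}}{1-X^t}.
\]
Here $\vol(B_0)\neq0$, and $\cP(W)\neq0$ for a suitable $W\in V_x$. Any $\Phi\in\cS$ is the sum of $\Phi(0)\mathbf{1}_{B_0}$ and a function vanishing at $0$. By Corollary \ref{cor ideal}, we conclude that
\[
\cI(\pi)=A+\frac{1-q_\so^{-t}}{1-X^t}\,A.\qedhere
\]
\end{proof}

\section{Distinction and poles of the Asai $L$-factor}

\subsection{Characterisation of the poles}

\begin{lemma}\label{lemma pole}
If $L_\As(X,\pi)$ has a pole at $X=a$, then $\pi$ is $\chi_{1/a}$-distinguished.
\end{lemma}

\begin{proof}
Write $L_\As(X,\pi)=1/Q(X)$, so that $Q(a)=0$ and $a\neq0$. The products $Q(X)I(X,W,\Phi)$ span $A$, so their values at $X=a$ define a nonzero bilinear form on $\pi\times\cS$. By Corollary \ref{cor ideal}, this form vanishes when $\Phi(0)=0$. It therefore equals $\mu(W)\Phi(0)$ for a nonzero linear form $\mu$ on $\pi$. By \eqref{eq equivariance}, we have $\mu(hW)=a^{-\deg h}\mu(W)$ for all $h\in G_\so$.
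\end{proof}

\begin{theorem}\label{thm poles}
The factor $L_\As(X,\pi)$ has a pole at $X=1$ if and only if $\pi$ is distinguished and $q_\so^t\neq1$ in $R$, if and only if $\pi$ is distinguished and not $\nu_\so$-distinguished. In that case $L_\As(X,\pi)=(1-X^t)^{-1}$, and the pole has order $\ell^r$, where $t=s\ell^r$ with $s$ prime to $\ell$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma pole}, a pole at $X=1$ forces $\pi$ to be distinguished. The first equivalence and the formula then follow from Theorem \ref{thm computation}. The second equivalence is Proposition \ref{prop dist}(iii) with $a=1/q_\so$. Lastly, $1-X^t=(1-X^s)^{\ell^r}$, and $1$ is a simple root of $1-X^s$.
\end{proof}

\begin{remark}
The same results determine the $L$-factor of every cuspidal $\pi$, as in \cite[Section 7.3]{KM}. If $L_\As(X,\pi)\neq1$, let $a$ be a pole, and let $\chi$ be an unramified character of $F^\times$ with $\chi(\varpi_\so)=a$. Then $\pi_0=(\chi\circ\det)\otimes\pi$ is distinguished by Lemma \ref{lemma pole}, and $L_\As(X,\pi)=L_\As(X/a,\pi_0)$ is given by Theorem \ref{thm computation}.
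\end{remark}

\subsection{Comparison of $t_\so(\pi)$ and $e_\so(\pi)$}\label{section comparison}

It remains to express $t$ in the notation of \cite{KM}. Suppose that $p\neq2$ and that $\pi$ is distinguished. We first recall the type from which $e_\so(\pi)$ is read off. By \cite[Sections 1.9--1.11]{Secherre} (see also \cite[Theorem 4.1, Proposition 4.31 and Corollary 6.6]{AKMSS}), the pair $(\bJ,\bl)$ can be chosen in its conjugacy class so that the following hold.

\begin{enumerate}[(D-1)]
\item The space $\Hom_{\bJ\cap G_\so}(\bl,1)$ is nonzero.
\item We have $\bJ=E^\times J$, where $J$ is the unique maximal compact subgroup of $\bJ$ and $E\subset\mathrm{M}_n(F)$ is a field extension of $F$. There is a normal pro-$p$ subgroup $J^1$ of $J$ with $J/J^1\simeq\GL_m(k_E)$, where $k_E$ is the residue field of $E$ and $m=n/[E:F]$. Under this isomorphism the units of $E$ reduce to scalar matrices. The field $E$ and the groups $J$ and $J^1$ are $\sigma$-stable.
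\item Put $E_\so=E^\sigma$. If the quadratic extension $E/E_\so$ is ramified, then either $m=1$ and $\sigma$ acts trivially on $J/J^1$, or $m$ is even and $\sigma$ acts on $J/J^1$ as conjugation by $\diag(-1_{m/2},1_{m/2})$.
\end{enumerate}

In these terms, the invariant used in \cite{KM} is given by (\cite[Lemma 5.10]{AKMSS})
\[
e_\so(\pi)=\begin{cases}2e(E_\so/F_\so)&\text{if $E/E_\so$ is ramified and $m\neq1$,}\\ e(E_\so/F_\so)&\text{otherwise.}\end{cases}
\]
The computation of $\deg(\bJ\cap G_\so)$ below is essentially the one made in \cite{Secherre} and \cite[Section 5.4]{KM}.

\begin{proposition}\label{prop comparison}
We have $t_\so(\pi)=n/e_\so(\pi)$.
\end{proposition}

\begin{proof}
Let $x\in\cX=G/\bJ$ be the trivial coset. By (D-1) and Lemma \ref{lemma support}(i), some $G_\so$-invariant form on $\pi$ is nonzero on $V_x$. This form is a multiple of $\cP$, so $x\in\Omega$ and $t\ZZ=\deg(\bJ\cap G_\so)$.

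Let $\varpi_E$ be a uniformiser of $E$. Then $\bJ=\langle\varpi_E\rangle J$, with $\deg(J)=0$ and $\deg\varpi_E=n/e(E/F_\so)$. Since $E_\so^\times\subset\bJ\cap G_\so$, we get
\[
\frac{n}{e(E_\so/F_\so)}\,\ZZ\ \subset\ t\ZZ\ \subset\ \frac{n}{e(E/F_\so)}\,\ZZ.
\]
This settles the case where $E/E_\so$ is unramified.

If $E/E_\so$ is ramified, choose $\varpi_E$ with $\sigma(\varpi_E)=-\varpi_E$. Then $t=n/(2e(E_\so/F_\so))$ if the coset $\varpi_EJ$ meets $G_\so$, and $t=n/e(E_\so/F_\so)$ if it does not. The coset meets $G_\so$ exactly when $\sigma(j)=-j$ for some $j\in J$. For $m=1$ this is impossible, because $\sigma$ acts trivially on $J/J^1$ and $p\neq2$.

For $m$ even, let $j\in J$ lift $\left(\begin{smallmatrix}0&1_{m/2}\\1_{m/2}&0\end{smallmatrix}\right)$. By (D-3), the element $u=-j^{-1}\sigma(j)$ lies in $J^1$, and it satisfies $\sigma(u)=u^{-1}$. As $p\neq2$, it has a unique square root $w$ in the pro-$p$ group $J^1$, and uniqueness gives $\sigma(w)=w^{-1}$. Hence $\sigma(jw)=-juw^{-1}=-jw$, as required.
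\end{proof}

\end{document}
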